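\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\qn}{qn}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{On the Queue-Number of Partial Orders\\ with Few Cover Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph with $m$ edges has queue-number $O(\sqrt m)$. Felsner, Ueckerdt and
Wille asked whether a similar bound holds for posets, where the vertex order has
to be a linear extension. We determine the correct exponent: the largest
queue-number of a poset with $m$ cover relations is $m^{2/3}$, up to
polylogarithmic factors. We also show that for every $\varepsilon>0$ there are
$n$-element posets with queue-number at least $n^{2/3-\varepsilon}$ whose cover
graphs have bounded treewidth and bounded degree. Hence the bound $\sqrt n$,
which Heath and Pemmaraju conjectured for planar posets, fails by a polynomial
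factor in some proper minor-closed classes.
\end{abstract}

\section{Introduction}

Fix a linear order of the vertices of a graph $G$. An edge $ab$ \emph{nests
above} an edge $a'b'$ if $a<a'<b'<b$, and $k$ pairwise nested edges form a
\emph{$k$-rainbow}. The \emph{queue-number} $\qn(G)$ is the least $k$ for which
some order has no $(k+1)$-rainbow. Equivalently, it is the least number of
nesting-free sets, or \emph{queues}, into which the edges can be divided
\cite{HR}.

Heath and Pemmaraju \cite{HP} carried this notion over to finite posets. A
relation $a<b$ of a poset $P$ is a \emph{cover} if no element lies strictly
between $a$ and $b$. We regard it as an edge with \emph{tail} $a$ and
\emph{head} $b$, and these edges form the cover graph $G_P$. The queue-number
$\qn(P)$ is defined like $\qn(G_P)$, except that only linear extensions of $P$
are admitted as vertex orders.

The dependence of $\qn(P)$ on the width $w$ of $P$ is known up to a constant
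factor. Heath and Pemmaraju proved $\qn(P)\le w^2$ and conjectured
$\qn(P)\le w$. This holds for $w=2$ \cite{KMU} and fails for $w\ge3$
\cite{ABGKP}. Felsner, Ueckerdt and Wille \cite{FUW} constructed posets with
queue-number at least $w^2/8$. Following work of Pupyrev \cite{Pup}, Zhang
\cite{Zha} recently obtained $(1/4-o(1))w^2$ with 2-dimensional posets. Both
quadratic constructions have size exponential in $w$.

Here we study the dependence on the size. For a graph with $m$ edges, a random
vertex order gives $\qn(G)=O(\sqrt m)$ \cite{HLR,DW}, and complete graphs show
that this is tight. For posets, Heath and Pemmaraju found planar examples with
$n$ elements and queue-number $\Omega(\sqrt n)$, and they conjectured a matching
upper bound for planar posets. Felsner, Ueckerdt and Wille \cite{FUW} asked
whether random linear extensions give an analogue of the $O(\sqrt m)$ bound for
all posets. They pointed out that this would settle the planar conjecture up to
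a constant factor.

We show that the correct exponent for posets is $2/3$.

\begin{theorem}\label{thm:lower}
There are posets with at most $m$ cover edges and queue-number
$\Omega\big(m^{2/3}/\log^{26}m\big)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Every poset with $m\ge2$ cover edges has queue-number
$O\big(m^{2/3}\log^{21}m\big)$.
\end{theorem}

We have not tried to optimize the powers of the logarithm. Up to logarithmic
factors, the posets of Theorem~\ref{thm:lower} have width $w$, queue-number
$w^2$ and size $w^3$. So nearly quadratic growth in the width already occurs at
cubic size, and by Theorem~\ref{thm:upper} the exponent $3$ cannot be lowered.

Graphs from a proper minor-closed class have $O(n)$ edges and bounded
queue-number \cite{DJMMUW}. For posets with such cover graphs,
Theorem~\ref{thm:upper} gives $\qn(P)\le n^{2/3+o(1)}$. No smaller exponent
works for all these classes.

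\begin{theorem}\label{thm:tw}
For every $\varepsilon>0$ there is a $t$ with the following property. For
infinitely many $n$, some $n$-element poset $P$ has
$\qn(P)\ge n^{2/3-\varepsilon}$ and a cover graph of treewidth and maximum
degree at most $t$.
\end{theorem}

The lower bounds build on the idea of \cite{HP,FUW} to attach chains to a poset
in conflicting orders. We make one such poset serve many potential rainbows at
once, and this is what brings the size down. For the upper bound we divide the
poset into clusters at logarithmically many scales and shift every cluster by a
random amount. The use of randomness at all scales to control local density is
inspired by Feige's work on bandwidth \cite{Fei}. The construction of the
clusters uses the container method of Kleitman and Winston \cite{KW} and random
ranks in the style of Linial and Saks \cite{LS}.

\section{Preliminaries}

Logarithms are binary and $[w]=\{1,\dots,w\}$. For intervals $I,J$ we write
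$I<J$ if $\max I<\min J$. The upper bound uses the absence of transitive edges
only through the following argument from \cite{HP}.

\begin{proposition}[Heath and Pemmaraju]\label{prop:HP}
Consider a rainbow in a linear extension of $P$. If its tails and its heads each
induce a subposet of width at most $w$, then it has at most $w^2$ edges.
\end{proposition}

\begin{proof}
By Dilworth's Theorem, $w$ chains cover the tails and $w$ chains cover the
heads. Among more than $w^2$ edges, two use the same pair of chains. If $(a,b)$
is the outer one and $(a',b')$ the inner one, then $a<a'<b'<b$ in $P$. So
$(a,b)$ is not a cover. \qed
\end{proof}

We need two standard tail bounds. If $N$ is a sum of independent random
variables with values in $[0,\sigma]$ and $\mu=\Ex N$, then
\begin{equation}\label{eq:chernoff}
\Pr[N\ge 2\mu+\sigma u]\le e^{-u}
\quad\text{and}\quad
\Pr[N\le \mu/2-\sigma u]\le e^{-u}.
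\end{equation}
This is Markov's inequality for $e^{\pm N/\sigma}$. By Hoeffding's inequality
\cite{Hoe}, the average of $r$ independent variables with values in $[0,1]$
exceeds its expectation by more than $\eta$ with probability at most
$e^{-2\eta^2r}$.

\subsection{Concepts needed for the lower bounds}

A \emph{system} $(A,B,E)$ consists of two disjoint posets $A,B$ and a set
$E\subseteq A\times B$ of edges such that
\begin{equation}\label{eq:system}
(a,b),(a',b')\in E,\quad a\le a',\quad b'\le b
\qquad\Longrightarrow\qquad (a,b)=(a',b').
\end{equation}
The \emph{poset of the system} is generated by the relations of $A$, the
relations of $B$, and $E$. A directed path from $A$ to $B$ uses exactly one edge
of $E$. So by \eqref{eq:system} all edges of $E$ are covers of this poset.

An \emph{interval layout} of a poset assigns to each element $v$ a closed
bounded real interval $I(v)$, such that $u<v$ implies $I(u)<I(v)$. A system
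\emph{forces} $k$ if for all interval layouts of $A$ and of $B$ there are edges
$(a_1,b_1),\dots,(a_k,b_k)\in E$ with
\[
I(a_1)<\dots<I(a_k)\quad\text{and}\quad I(b_k)<\dots<I(b_1).
\]
A linear extension is an interval layout by single points, and it puts $a_k$
before $b_k$. Hence the poset of a system that forces $k$ has queue-number at
least $k$.

\section{Proof of Theorems~\ref{thm:lower} and~\ref{thm:tw}}

Let $q$ be a sufficiently large integer, and put $w=2^q$ and $r=q^8$. We
construct a system with $O(q^9w^3)$ elements and cover edges that forces
$\Omega(w^2/q^{20})$. The construction has two ingredients.

The first one is a poset $R$. Start with the grid of elements $g(x,y)$,
$0\le x,y\le w$, in the product order. For all $x,y\in[w]$ add two elements
$(x,y)^-$ and $(x,y)^+$ with
\[
g(x-1,y-1)<(x,y)^-<(x,y)^+<g(x,y).
\]
For distinct positions, an added element at $(x,y)$ is below an added element at
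$(x',y')$ if and only if $x<x'$ and $y<y'$. The poset $R$ has a least and a
greatest element, width at most $2w+1$, and $O(w^2)$ elements and covers.

\emph{Row $c$} is the sequence $(1,c)^+,\dots,(w,c)^+$, and \emph{column $c$} is
the sequence $(c,1)^-,\dots,(c,w)^-$. Both are antichains. Given an interval
layout of $R$, let $\rho(c)$ be the largest length of a subsequence
$v_1,v_2,\dots$ of row $c$ with $I(v_1)<I(v_2)<\cdots$. Define $\kappa(c)$ in
the same way for column $c$. The next lemma takes the place of the inequality
$d_x+d_y\ge u+1$ for the reinforcement posets of \cite{FUW}.

\begin{lemma}\label{lem:grid}
For every interval layout of $R$ and every $C\subseteq[w]$ we have
$\sum_{c\in C}(\rho(c)+\kappa(c))\ge|C|^2$.
\end{lemma}

\begin{proof}
Call a position $(x,y)$ \emph{row-good} if $I((x',y)^+)<I((x,y)^+)$ for all
$x'<x$. Call it \emph{column-good} if $I((x,y)^-)<I((x,y')^-)$ for all $y'>y$.
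If it is neither, then for some $x'<x$ and $y'>y$ we have
\[
\min I((x,y')^-)\le\max I((x,y)^-)<\min I((x,y)^+)\le\max I((x',y)^+).
\]
This contradicts $(x',y)^+<(x,y')^-$. Row $c$ has at most $\rho(c)$ row-good
positions, and column $c$ has at most $\kappa(c)$ column-good positions.
Counting the positions in $C\times C$ gives the claim. \qed
\end{proof}

The second ingredient is a family of monotone maps with an expansion property.
Let $X=[w]\times\{0,\dots,w-1\}$ and $Y=\{0,\dots,2qw-1\}$.

\begin{lemma}\label{lem:maps}
There are maps $\pi_1,\dots,\pi_r\colon X\to Y$ with the following properties.
\begin{itemize}
\item Each $\pi_j(c,t)$ is strictly increasing in $t$.
\item Let $V\subseteq[r]\times Y$ with $|V|\le rw/q^2$. Then at most $q^{13}w$
elements $v\in X$ satisfy $(j,\pi_j(v))\in V$ for more than $2r/q^2$ indices $j$.
\end{itemize}
\end{lemma}

We prove this in Subsection~\ref{sec:maps}. The system $(A,B,E)$ is defined as
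follows.
\begin{itemize}
\item $A$ is a parallel composition of $2w$ chains, two for each $c\in[w]$.
Their elements are $a(c,t,z)$ and $a'(c,t,z)$, respectively, where $0\le t<w$
and $z\in[w]$. Both chains are ordered lexicographically by $(t,z)$.
\item $B$ consists of copies $R_{j,y}$ of $R$ for $(j,y)\in[r]\times Y$. For
each $j$ they are composed in series, in increasing order of $y$. The $r$
resulting posets are composed in parallel.
\item For all $(c,t)\in X$, $j\in[r]$ and $z\in[w]$, the set $E$ has an edge
from $a(c,t,z)$ to $(w+1-z,c)^+$ and an edge from $a'(c,t,z)$ to $(c,w+1-z)^-$.
Both heads are taken in the copy $R_{j,\pi_j(c,t)}$.
\end{itemize}

To verify \eqref{eq:system}, consider two edges that satisfy its hypothesis.
Their tails lie on the same chain, and their heads have the same index $j$.
Since $\pi_j(c,t)$ is strictly increasing in $t$, they also have the same $t$.
Their heads therefore lie in one row or one column of one copy of $R$. This is
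an antichain, so the heads coincide, and then so do the edges.

The poset of the system has $O(r\cdot qw\cdot w^2)=O(q^9w^3)$ elements and cover
edges. Its width is $O(q^8w)$.

Now fix interval layouts of $A$ and $B$. A \emph{link} is a pair $(v,j)$ with
$v=(c,t)\in X$ and $j\in[r]$. It \emph{starts} at $v$ and \emph{ends} at
$(j,\pi_j(v))$. Let $\rho(v,j)$ and $\kappa(v,j)$ be the values $\rho(c)$ and
$\kappa(c)$ in $R_{j,\pi_j(v)}$. There are $rw^2$ links and $2qwr$ possible
ends, and links with the same end have different values of $c$. By
Lemma~\ref{lem:grid} and the Cauchy--Schwarz inequality,
\[
\sum_{(v,j)}\big(\rho(v,j)+\kappa(v,j)\big)\ge\frac{(rw^2)^2}{2qwr}
=\frac{rw^3}{2q}.
\]
We assume that the values $\rho$ contribute at least half of this sum. Otherwise
the same argument applies with $\kappa$ and $a'$ in place of $\rho$ and $a$.
Call a link \emph{long} if $\rho(v,j)\ge w/(8q)$. Since $\rho\le w$, at least
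$rw^2/(8q)$ links are long. Rows are attached in reverse order, so each long
link provides at least $w/(8q)$ edges whose tail intervals increase while their
head intervals decrease. It remains to find many long links that nest.

For $v=(c,t)$ let $J(v)$ be the convex hull of the intervals of
$a(c,t,1),\dots,a(c,t,w)$. Put $s=q^{15}w$. Sort the $w^2$ left endpoints of the
intervals $J(v)$, and cut the real line at every $s$-th one. This gives at most
$w/q^{15}$ cut points. They leave at most $2w/q^{15}$ open \emph{gaps}, which we
number from left to right. Each gap contains at most $s$ of the intervals
$J(v)$. Each cut point lies in at most $w$ of them, because intervals with the
same $c$ are disjoint. So at most $rw^2/q^{15}$ links start at an element whose
interval contains a cut point.

For a gap $i$, let $V_i$ be the set of ends of the long links $(v,j)$ with
$J(v)$ inside the gap. Call the gap \emph{rich} if $|V_i|>rw/q^2$. By
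Lemma~\ref{lem:maps}, a gap that is not rich accounts for at most
\[
s\cdot 2r/q^2+q^{13}w\cdot r=3rs/q^2
\]
long links. All these gaps together account for at most $6rw^2/q^2$. As $q$ is
large, at least $rw^2/(9q)$ long links start in rich gaps. One gap accounts for
at most $rs$ links, so at least $w/(9q^{16})$ gaps are rich.

It follows that $\sum_i|V_i|\ge rw^2/(9q^{18})$. Hence for some $j$ there are at
least $w^2/(9q^{18})$ pairs $(i,y)$ with $(j,y)\in V_i$. The sum $i+y$ takes at
most $3qw$ values, so at least $w/(27q^{19})$ of these pairs have the same sum.
Choose a long link for each of them. As $i$ increases, the starts of these links
move to later gaps and their ends move to lower copies of $R$ in the $j$-th
series. The edges provided by the chosen links therefore combine into one
sequence, and the system forces at least
\[
\frac{w}{27q^{19}}\cdot\frac{w}{8q}=\frac{w^2}{216\,q^{20}}.
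\]
Given $m$, take the largest $q$ for which our bound $O(q^9w^3)$ on the number of
cover edges is at most $m$. This proves Theorem~\ref{thm:lower}.

\subsection{The construction of the maps for Lemma~\ref{lem:maps}}
\label{sec:maps}

For $0\le i\le q$, an \emph{$i$-segment} is a set of $2^i$ elements $(c,t)\in X$
that share $c$ and $\lfloor t/2^i\rfloor$. For every $j\in[r]$, every $i$ and
every $i$-segment, choose an offset uniformly from $\{0,\dots,2^i-1\}$, all
independently. Write $\xi_{j,i}(v)$ for the offset of the $i$-segment containing
$v=(c,t)$, and put
\[
\pi_j(v)=\sum_{i=0}^q\Big(2^i\lfloor t/2^i\rfloor+\xi_{j,i}(v)\Big).
\]
Every summand is smaller than $w$ and weakly increasing in $t$, and the summand
for $i=0$ equals $t$. So $\pi_j$ maps to $Y$ and is strictly increasing in $t$.
We prove the second property by a chaining argument.

Let $y_{j,i}(v)=\pi_j(v)-\xi_{j,0}(v)-\dots-\xi_{j,i}(v)$. This number depends
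only on offsets with index larger than $i$. We have $y_{j,0}=\pi_j$ and
$y_{j,i-1}=y_{j,i}+\xi_{j,i}$. Let $\zeta_i$ be an auxiliary variable that is
uniform on $\{0,\dots,2^i-1\}$, and put $\eta=1/(3q^3)$.

For $i\in[q]$, cut $Y$ into consecutive runs of $\lceil\eta2^{i-2}\rceil$
integers, the last one possibly shorter. There are at most $25q^4w/2^i$ runs.
Let $\mathcal H_i$ be the set of all $r$-tuples $(h_1,\dots,h_r)$ of functions
$Y\to\{0,\eta,2\eta,\dots,1\}$ that are constant on each run. For large $q$,
\[
|\mathcal H_i|\le\exp(rq^5w/2^i).
\]
Call an $i$-segment \emph{exceptional} for such a tuple if it contains an
element $v$ with
\[
\frac1r\sum_{j=1}^r\Big(h_j\big(y_{j,i}(v)+\xi_{j,i}(v)\big)
-\Ex_{\zeta_i}h_j\big(y_{j,i}(v)+\zeta_i\big)\Big)>\eta .
\]
Fix the tuple and all offsets with index larger than $i$. The $i$-segments are
then exceptional independently. By Hoeffding's inequality, each is exceptional
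with probability at most $we^{-2\eta^2r}$. Put $N_i=q^{12}w/2^i$. Since
$\eta^2r=q^2/9$, the probability of at least $N_i$ exceptional $i$-segments is
at most
\[
\big(w^2\cdot we^{-2\eta^2r}\big)^{N_i}\le e^{-\eta^2rN_i}
=\exp\big(-rq^6w/(9\cdot2^i)\big).
\]
By a union bound, we can choose the offsets so that for every $i$, every tuple
in $\mathcal H_i$ has fewer than $N_i$ exceptional $i$-segments.

Now let $|V|\le rw/q^2$. Define $f_{j,0}\colon\mathbb Z\to\{0,1\}$ as the
indicator function of $\{y:(j,y)\in V\}$, and let
$f_{j,i}(y)=\Ex_{\zeta_i}f_{j,i-1}(y+\zeta_i)$. Then
$|f_{j,i}(y+1)-f_{j,i}(y)|\le2^{-i}$. Hence $f_{j,i-1}$ varies by at most
$\eta/2$ on each run used for $\mathcal H_i$. For each $i\in[q]$ we can
therefore fix a tuple in $\mathcal H_i$ with $|h_j-f_{j,i-1}|\le\eta$ on $Y$ for
all $j$. Put
\[
F_i(v)=\frac1r\sum_{j=1}^r f_{j,i}\big(y_{j,i}(v)\big).
\]
Then $F_0(v)$ is the proportion of indices $j$ with $(j,\pi_j(v))\in V$. Since
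$\zeta_q$ is uniform on $w$ values, $F_q(v)\le|V|/(rw)\le1/q^2$.

If $F_0(v)>2/q^2$, then $F_{i-1}(v)-F_i(v)>1/q^3=3\eta$ for some $i\in[q]$.
Replacing $f_{j,i-1}$ by $h_j$ changes this difference by at most $2\eta$. So
$v$ lies in an $i$-segment that is exceptional for the fixed tuple. There are at
most $\sum_{i=1}^q2^iN_i=q^{13}w$ such elements. This proves
Lemma~\ref{lem:maps}.

\subsection{Bounded treewidth}

We deduce Theorem~\ref{thm:tw} by substituting a system into itself. We may
assume $\varepsilon<1/2$. By the construction above we can fix a system
$(A,B,E)$ with $|E|\ge2$ that forces some $k\ge|E|^{2/3-\varepsilon/2}$.

Let $(A_0,B_0,E_0)$ be a single edge. The system $(A_{i+1},B_{i+1},E_{i+1})$
arises from $A$ and $B$ in three steps.
\begin{itemize}
\item Replace each element $v$ by two elements $v^\downarrow<v^\uparrow$, and
each cover $u<v$ of $A$ or $B$ by $u^\uparrow<v^\downarrow$.
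\item For each $(a,b)\in E$ take a new copy of $(A_i,B_i,E_i)$. Insert its $A_i$
between $a^\downarrow$ and $a^\uparrow$, and its $B_i$ between $b^\downarrow$
and $b^\uparrow$. Let $E_{i+1}$ be the union of the copies of $E_i$.
\item Add a least and a greatest element to each of the two posets.
\end{itemize}
For two edges in the same copy, \eqref{eq:system} holds by induction. For edges
in the copies of distinct $(a,b),(a',b')\in E$, its hypothesis would give $a<a'$
and $b'<b$, which is impossible.

Consider interval layouts of $A_{i+1}$ and $B_{i+1}$. The convex hulls of
$I(v^\downarrow)\cup I(v^\uparrow)$ are interval layouts of $A$ and $B$, and
they contain the intervals of the inserted copies. We first choose $k$ edges of
$E$ and then apply induction inside each of the $k$ corresponding copies. This
shows that $(A_i,B_i,E_i)$ forces $k^i$. It has $n=O(|E|^i)$ elements, so
$k^i\ge n^{2/3-\varepsilon}$ for large $i$.

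Each copy is attached only through the least and greatest elements of its two
posets. Form a root bag from these at most $4|E|$ elements and the
$2|A|+2|B|+4$ new elements, and join it to the root bags of the copies. We
obtain a tree-decomposition of the cover graph whose width is bounded
independently of $i$. Every element lies in at most two bags, so the degrees are
bounded as well. This proves Theorem~\ref{thm:tw}.

\section{Proof of Theorem~\ref{thm:upper}}

Let $P$ have $m$ cover edges. We may assume that $m$ is large and that $P$ has
no isolated elements, so $P$ has at most $2m$ elements. Put
$\ell=\lceil\log m\rceil$. Degrees refer to the cover graph, and the
\emph{weight} of a set of elements is the sum of their degrees.

A sequence $Z_1,\dots,Z_K$ of nonempty edge sets is \emph{nested} in a linear
extension if every edge of $Z_i$ nests above every edge of $Z_{i+1}$, for all
$i<K$. The following decomposition is constructed in
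Subsection~\ref{sec:clusters}.

\begin{lemma}\label{lem:clusters}
Let $\sigma\in[m]$ and $T=(m/\sigma)^{2/3}$. We can declare each element of $P$
\emph{light} or \emph{heavy}, partition $P$ into $O(T\ell^2)$ linearly ordered
\emph{levels}, and partition each level into \emph{clusters}, such that the
following hold.
\begin{itemize}
\item[(a)] If $u<v$, then $u$ is on a lower level than $v$ or in the same
cluster as $v$.
\item[(b)] In a cluster with more than one element, the light elements have
weight less than $\sigma$.
\item[(c)] Let $Z_1,\dots,Z_K$ be nested in some linear extension. If each $Z_i$
consists of $\sigma$ edges with two heavy ends, then $K=O(T\ell^4)$.
\end{itemize}
\end{lemma}

Our plan is as follows. By (c), most sets of a long nested sequence have many
light ends, and by (b) these ends are spread over many clusters. We shift the
clusters independently. Many such edges can then meet in one place only if there
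are even more edges nearby. This turns a long nested sequence into a shorter one
with much larger sets, a process that cannot go on forever.

\paragraph{The linear extension.}
A \emph{scale} is a power of two $\sigma\le m$. Apply Lemma~\ref{lem:clusters}
at every scale. Let $H_\sigma\le m$ be the number of levels, and let
$h_\sigma(v)\in\{0,\dots,H_\sigma-1\}$ be the level of $v$. Put
$D_\sigma=\lfloor m^4/H_\sigma\rfloor$. Every cluster of scale $\sigma$ receives
an offset chosen uniformly from $\{0,\dots,D_\sigma-1\}$, all independently.
Write $\xi_\sigma(v)$ for the offset of the cluster of $v$, and $\iota(v)$ for
the position of $v$ in a fixed linear extension. Define the \emph{time} of $v$
as
\[
\tau(v)=\iota(v)+\sum_\sigma\big(D_\sigma h_\sigma(v)+\xi_\sigma(v)\big).
\]
Times are integers between $1$ and $2\ell m^4$. By (a), $u<v$ implies
$\tau(u)<\tau(v)$. Two distinct elements that share a cluster at all scales have
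different times. Any other two have equal times with probability at most
$m^{-3}$. So with probability $1-o(1)$ all times are distinct, and they define a
linear extension $L$. We represent an edge $e=(a,b)$ by the point
$z(e)=(\tau(a),\tau(b))$.

\paragraph{Families of edges.}
Fix a scale $\sigma$ and give its clusters distinct binary names of length
$\ell+1$. We cover the edges that have a light end by at most $5\ell$
\emph{families}. Each family has a \emph{direction} $d$ and a set of
\emph{moving} clusters, and each of its edges has a distinguished light end, the
\emph{anchor}.
\begin{itemize}
\item One family consists of the edges that have a light end and lie inside a
cluster. Fix a light end of each as its anchor. All clusters of scale $\sigma$
are moving, and $d=(1,1)$.
\item For each bit position and each bit value, let the clusters with this value
in this position be moving. One family consists of the edges with a light tail
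in a moving cluster and a head in a non-moving cluster. The anchor is the tail,
and $d=(1,0)$.
\item Exchanging heads and tails in the previous item gives families with
$d=(0,1)$.
\end{itemize}
Fix a family, and fix all offsets other than those of its moving clusters. Each
edge $e$ of the family then has $z(e)=z_0(e)+\xi d$, where $z_0(e)$ is a fixed
point and $\xi$ is the offset of the cluster of the anchor. For
$Q\subseteq\mathbb R^2$ define
\[
N(Q)=\sum_v\min\big(\sigma,\ |\{e\text{ in the family}:
e\text{ has anchor }v,\ z(e)\in Q\}|\big).
\]

Let $\|I\|$ denote the number of integers in an interval $I$. Let $Q=I\times J$
be a rectangle with integer corners in $[1,2\ell m^4]^2$. Put $s(Q)=\|I\|$ if
$d=(1,0)$, $s(Q)=\|J\|$ if $d=(0,1)$, and $s(Q)=\min(\|I\|,\|J\|)$ if $d=(1,1)$.
With $\gamma=\ell^{13}$, define the \emph{stretched rectangle}
\[
Q^*=\{p+xd:\ p\in Q,\ |x|\le\gamma s(Q)\}.
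\]

\begin{lemma}\label{lem:stretch}
With probability $1-o(1)$, the following holds for all scales $\sigma$, all
families and all such rectangles $Q$. If $\gamma s(Q)\le D_\sigma$ and
$N(Q)\ge\sigma\ell^2/6$, then $N(Q^*)\ge\gamma\sigma$.
\end{lemma}

\begin{proof}
Fix the scale and the family, and condition on all offsets other than those of
the moving clusters. Let $\mu(\cdot)$ be the conditional expectation of
$N(\cdot)$. We first show that $\gamma s(Q)\le D_\sigma$ implies
\begin{equation}\label{eq:mu}
\mu(Q^*)\ge\gamma\mu(Q).
\end{equation}
For a fixed edge $e$, at most $s(Q)$ offsets put $z(e)$ into $Q$. If an offset
$\xi$ does so, then every offset within distance $\gamma s(Q)$ of $\xi$ puts
$z(e)$ into $Q^*$. There are at least $\gamma s(Q)$ such offsets. So
$\Pr[z(e)\in Q^*]\ge\gamma\Pr[z(e)\in Q]$.

If $d=(1,1)$, then all anchors have degree less than $\sigma$ by (b). Thus $N$
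simply counts edges, and \eqref{eq:mu} follows by summing over the edges. If
$d=(1,0)$, only the edges whose head has its time in $J$ matter. Those with a
common anchor lie in $Q$ simultaneously, and they lie in $Q^*$ simultaneously.
So \eqref{eq:mu} follows by summing over the anchors. The case $d=(0,1)$ is
symmetric.

The moving clusters contribute independently to $N$, and by (b) each contributes
at most $\sigma$. There are at most $m^{17}$ choices of scale, family and
rectangle. By \eqref{eq:chernoff} with $u=30\ell$, with probability $1-o(1)$ all
of them satisfy
\[
N(Q)<2\mu(Q)+30\sigma\ell\quad\text{and}\quad N(Q^*)>\mu(Q^*)/2-30\sigma\ell .
\]
Under the assumptions of the lemma, \eqref{eq:mu} now gives
$N(Q^*)>\gamma\sigma(\ell^2/6-30\ell)/4-30\sigma\ell\ge\gamma\sigma$. \qed
\end{proof}

From now on we fix offsets for which the times are distinct and the conclusion
of Lemma~\ref{lem:stretch} holds.

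\paragraph{Thick rainbows.}
For a scale $\sigma$, a \emph{$(K,\sigma)$-rainbow} is a sequence
$Z_1,\dots,Z_K$ that is nested in $L$ and in which every $Z_i$ has exactly
$\ell^3\sigma$ edges and maximum degree at most $\sigma$. Its \emph{value} is
$K\sigma^{2/3}$.

\begin{lemma}\label{lem:step}
If $L$ has a $(K,\sigma)$-rainbow of value at least $\ell^{18}m^{2/3}$, then it
has a $(K',\sigma')$-rainbow of larger value.
\end{lemma}

\begin{proof}
With $T=(m/\sigma)^{2/3}\ge1$, the assumption says that $K\ge\ell^{18}T$. By
(c), at most $K/2$ of the sets $Z_i$ contain $\sigma$ edges with two heavy ends.
Each of the other sets has at least
$(\ell^3-1)\sigma/(5\ell)\ge\sigma\ell^2/6$ edges in some family. Fix one family
that serves at least $K/(10\ell)$ sets in this way, and keep only these sets.

Let $Q_i=I_i\times J_i$ be the smallest rectangle containing the points of
$Z_i$. For $i<i'$ we have $I_i<I_{i'}$ and $J_{i'}<J_i$. As $Z_i$ has maximum
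degree at most $\sigma$, we have $N(Q_i)\ge\sigma\ell^2/6$.

Discard the indices with $\gamma\|I_i\|>D_\sigma$ or $\gamma\|J_i\|>D_\sigma$.
Their number is at most
\[
2\cdot2\ell m^4\gamma/D_\sigma=O(\gamma\ell H_\sigma)=O(\ell^{16}T),
\]
so at least $K/(20\ell)$ indices remain. By Lemma~\ref{lem:stretch}, they
satisfy $N(Q_i^*)\ge\gamma\sigma$. The sets $Q_i^*$ are pairwise disjoint.
Indeed, one of the linear forms $x$, $y$, $y-x$ is constant in direction $d$,
and each of these forms has pairwise disjoint ranges on the rectangles $Q_i$.

Split the remaining indices into consecutive groups of size $25\ell\gamma$, and
drop an incomplete last group. This gives $K'\ge K/(1000\ell^2\gamma)$ groups.
Consider one group, and let $\hat I\times\hat J$ be the smallest rectangle
containing its rectangles $Q_i$. We claim that
$Q_i^*\subseteq\hat I\times\hat J$ for at least $\gamma$ indices of the group.

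Let $p_i$ be the sum of $\|I_{i'}\|$ over the indices $i'<i$ of the group. The
distance from $\min\hat I$ to $\min I_i$ is at least $p_i$. If $Q_i^*$ extends
beyond the left side of $\hat I\times\hat J$, then $p_i<\gamma\|I_i\|$. So
adding $\|I_i\|$ increases the partial sum by a factor of more than
$1+1/\gamma$. The nonzero partial sums lie between $1$ and $m^5$, and
$(1+1/\gamma)^\gamma\ge2$. Hence this happens for at most $5\ell\gamma+1$
indices. The same bound holds for the other three sides, and the claim follows.

Take $\gamma$ indices as in the claim. From each of their sets $Q_i^*$ choose
exactly $\gamma\sigma$ edges of the family, with at most $\sigma$ edges per
anchor. In total we choose $\gamma^2\sigma$ edges, all with their points in
$\hat I\times\hat J$.

An element is the anchor of at most $\gamma\sigma$ chosen edges. It is also the
other end of at most $\gamma\sigma$ chosen edges. For $d\ne(1,1)$ this holds
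because its time determines the index $i$. For $d=(1,1)$ it holds because, by
(b), its cluster contains fewer than $\sigma$ edges of the family. So the chosen
edges have maximum degree at most $2\gamma\sigma$.

Let $\sigma'$ be the largest power of two with $\ell^3\sigma'\le\gamma^2\sigma$.
Then $\sigma'\le m$ and $\sigma'\ge\gamma^2\sigma/(2\ell^3)\ge2\gamma\sigma$.
Keep $\ell^3\sigma'$ of the chosen edges in each group. From group to group the
intervals $\hat I$ increase and the intervals $\hat J$ decrease. Hence we have a
$(K',\sigma')$-rainbow, and its value is at least
\[
\frac{K}{1000\ell^2\gamma}\left(\frac{\gamma^2\sigma}{2\ell^3}\right)^{2/3}
\ge\frac{\gamma^{1/3}}{1600\,\ell^4}\,K\sigma^{2/3}
=\frac{\ell^{1/3}}{1600}\,K\sigma^{2/3}.
\]
For large $m$ this exceeds $K\sigma^{2/3}$. \qed
\end{proof}

There are only finitely many thick rainbows in $L$. By Lemma~\ref{lem:step}, all
of them have value less than $\ell^{18}m^{2/3}$. An ordinary $k$-rainbow splits
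into a $(\lfloor k/\ell^3\rfloor,1)$-rainbow, so $k=O(m^{2/3}\ell^{21})$. This
proves Theorem~\ref{thm:upper}.

\subsection{The construction of the clusters for Lemma~\ref{lem:clusters}}
\label{sec:clusters}

In this subsection, comparable elements are always distinct. Put
$W=(m/\sigma)^{1/3}\ge1$, so that $T=W^2$. Call a set $U$ of elements
\emph{sparse} if for every $v\in U$, the elements of $U$ comparable to $v$ have
weight less than $\sigma$. Choose a maximal collection $U_1,\dots,U_t$ of
disjoint sparse sets of weight at least $\sigma W$. The total weight is $2m$, so
$t\le2T$. The elements of these sets are light and all others are heavy. By
maximality,
\begin{equation}\label{eq:heavy}
\text{every sparse set of heavy elements has weight less than }\sigma W.
\end{equation}

\paragraph{Property (c).}
Say that two edges \emph{conflict} if their tails are comparable. Let $X$ be a
set of at least $2\sigma W$ edges with heavy tails. We claim that some edge of
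$X$ conflicts with at least $|X|/(4W)$ edges of $X$.

Suppose not. Let $x_v$ be the number of edges of $X$ with tail $v$, and put
$p=2\sigma W/|X|\le1$. Select each $v$ independently with probability
$px_v/\deg(v)$. The expected weight of the selection is $p|X|=2\sigma W$. If
$x_v>0$, the selected elements comparable to $v$ have expected weight less than
$p|X|/(4W)=\sigma/2$. So with probability at least $1/2$ their weight is less
than $\sigma$, and this event is independent of the selection of $v$. Keep the
selected elements for which the event occurs. They form a sparse set of expected
weight at least $\sigma W$, contrary to \eqref{eq:heavy}.

We now run the algorithm of Kleitman and Winston \cite{KW}. Let $Y$ be a
conflict-free set of edges with heavy tails. Start with the set $X$ of all edges
with heavy tails. While $|X|\ge2\sigma W$, choose an edge $e\in X$ as in the
claim, by a rule that depends only on $X$. If $e\notin Y$, delete $e$ from $X$.
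If $e\in Y$, record $e$, and delete it together with all edges that conflict
with it.

Each record multiplies $|X|$ by at most $1-1/(4W)$. So at most
$s=\lceil4W\ln m\rceil$ edges are recorded. The final set $X$ is determined by
the set of recorded edges, and it contains all unrecorded edges of $Y$. We have
thus found at most $(m+1)^s$ sets of size less than $2\sigma W$, the
\emph{containers}, such that every conflict-free $Y$ has all but at most $s$ of
its edges in one container.

Let $Z_1,\dots,Z_K$ be as in (c), and choose $e_i\in Z_i$ uniformly and
independently. The sets $Z_i$ are disjoint, so a container holds fewer than $2W$
chosen edges in expectation. By \eqref{eq:chernoff} and a union bound, with
probability more than $1/2$ every container holds $O(W+s\ell)=O(W\ell^2)$ chosen
edges. In that case the tails of $e_1,\dots,e_K$ have width $O(W\ell^2)$. The
same argument applies to the heads, so some choice has both properties. Since
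$e_1,\dots,e_K$ is a rainbow, Proposition~\ref{prop:HP} gives
$K=O(W^2\ell^4)=O(T\ell^4)$.

\paragraph{Blocks.}
We label all elements of $P$ from top to bottom. Let $\alpha(v)$ be the least
$i\ge0$ such that the light elements $u>v$ with $\alpha(u)=i$ have weight less
than $\sigma$. Then $v<v'$ implies $\alpha(v)\ge\alpha(v')$. A \emph{block} is
the set of all elements with a given label. By definition,
\begin{equation}\label{eq:block}
\text{the light elements above $v$ in the block of $v$ have weight less than }
\sigma.
\end{equation}

We claim that $\alpha(v)\le6T$. Let $a=\alpha(v)\ge1$, and construct a random
chain $v=u_a<u_{a-1}<\dots<u_0$ as follows. Choose $u_i$ among the light
elements above $u_{i+1}$ with label $i$, with probability proportional to the
degree. These candidates have weight at least $\sigma$. A fixed element $x$ can
be a candidate in only one step. So, conditioned on any initial part of the
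chain, $x$ appears later with probability at most $\deg(x)/\sigma$.

The sets $U_j$ are sparse. Hence for each $i<a$, the expected number of later
elements in the same set $U_j$ as $u_i$ is less than $1$. Some outcome therefore
has fewer than $a$ pairs among $u_0,\dots,u_{a-1}$ that share a set $U_j$. By
convexity there are always at least $(a^2/t-a)/2$ such pairs. Thus
$a<3t\le6T$.

\paragraph{Levels and clusters.}
Give each light element an independent \emph{rank}, namely the number of tosses
of a fair coin up to and including the first success. For any element $v$,
consider the light elements $u\le v$ in the block of $v$. Let $\beta(v)$ be
their largest rank, and let $S(v)$ be the set of those that attain it. If there
are no such elements, put $\beta(v)=0$ and $S(v)=\emptyset$.

A given rank exceeds $\ell+3$ with probability $2^{-\ell-3}$. To bound $|S(v)|$,
let the coins be tossed in rounds. Suppose that exactly $j$ of the elements
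considered for $v$ are still tossing. Given that at least one of them stops in
the next round, all of them stop with probability $1/(2^j-1)$. So
$\Pr[|S(v)|=j]\le2^{1-j}$ for $j\ge1$, and $\Pr[|S(v)|>\ell+4]\le2^{-\ell-3}$.
As $P$ has at most $2m$ elements, we can fix ranks with $\beta(v)\le\ell+3$ and
$|S(v)|\le\ell+4$ for all $v$.

Put $\delta(v)=0$ if $S(v)=\{v\}$, and $\delta(v)=1$ otherwise. The level of $v$
is the tuple
\[
\big(-\alpha(v),\ \beta(v),\ |S(v)|,\ \delta(v)\big),
\]
and levels are ordered lexicographically. There are $O(T\ell^2)$ of them. Two
elements of a level belong to the same cluster if they have the same set $S$.

For (a), let $u<v$. Then $-\alpha(u)\le-\alpha(v)$. If equality holds, then
$\beta(u)\le\beta(v)$. If equality holds here too, then $S(u)\subseteq S(v)$. If
moreover $|S(u)|=|S(v)|$, then $S(u)=S(v)$. This set does not contain $v$, so
$\delta(v)=1$. Hence either $u$ is on a lower level than $v$, or both lie in one
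cluster.

For (b), consider a cluster $C$ with at least two elements and common set $S$.
Its elements have $\delta=1$. If $S=\emptyset$, then $C$ has no light element.
Otherwise some $u\in S$ lies outside $C$. Indeed, if $S=\{u\}$, then $u\in C$
would give $\delta(u)=0$. If $|S|\ge2$, then two members of $S$ cannot both lie
in $C$, since each would be below the other. All elements of $C$ lie above $u$
and in the block of $u$, so (b) follows from \eqref{eq:block}. This proves
Lemma~\ref{lem:clusters}.

\section{Conclusions}

Requiring the vertex order to be a linear extension raises the extremal exponent
of the queue-number, as a function of the number of edges, from $1/2$ to $2/3$.
We close with some questions suggested by the proofs.
\begin{itemize}
\item Is the largest queue-number of a poset with $m$ cover edges
$\Theta(m^{2/3})$? Both of our arguments lose logarithmic factors.
\item Our examples are not planar, and they do not decide the conjecture of
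Heath and Pemmaraju on planar posets. Theorem~\ref{thm:tw} shows that a proof
has to use more than small separators or the exclusion of some fixed minor.
Which minor-closed classes of cover graphs admit the bound $O(\sqrt n)$? In
particular, what is the least treewidth for which it fails?
\item The linear extension used for Theorem~\ref{thm:upper} is random, but its
distribution is not uniform. How large can the typical largest rainbow of a
uniformly random linear extension be, in terms of $m$?
\item Are there posets of width $w$ with $O(w^3)$ cover edges and queue-number
$\Omega(w^2)$, with no logarithmic loss in any of the three parameters?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABGKP}
Alam, J.M., Bekos, M.A., Gronemann, M., Kaufmann, M., Pupyrev, S.:
Lazy queue layouts of posets. In: GD 2020, pp. 55--68. Springer (2020)

\bibitem{DJMMUW}
Dujmovi\'c, V., Joret, G., Micek, P., Morin, P., Ueckerdt, T., Wood, D.R.:
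Planar graphs have bounded queue-number. J. ACM \textbf{67}(4), 22:1--22:38
(2020)

\bibitem{DW}
Dujmovi\'c, V., Wood, D.R.: On linear layouts of graphs.
Discrete Math. Theor. Comput. Sci. \textbf{6}, 339--358 (2004)

\bibitem{Fei}
Feige, U.: Approximating the bandwidth via volume respecting embeddings.
J. Comput. Syst. Sci. \textbf{60}(3), 510--539 (2000)

\bibitem{FUW}
Felsner, S., Ueckerdt, T., Wille, K.: On the queue-number of partial orders.
In: GD 2021, pp. 231--241. Springer (2021). arXiv:2108.09994

\bibitem{HLR}
Heath, L.S., Leighton, F.T., Rosenberg, A.L.: Comparing queues and stacks as
mechanisms for laying out graphs. SIAM J. Discrete Math. \textbf{5}(3),
398--412 (1992)

\bibitem{HP}
Heath, L.S., Pemmaraju, S.V.: Stack and queue layouts of posets.
SIAM J. Discrete Math. \textbf{10}(4), 599--625 (1997)

\bibitem{HR}
Heath, L.S., Rosenberg, A.L.: Laying out graphs using queues.
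SIAM J. Comput. \textbf{21}(5), 927--958 (1992)

\bibitem{Hoe}
Hoeffding, W.: Probability inequalities for sums of bounded random variables.
J. Amer. Statist. Assoc. \textbf{58}, 13--30 (1963)

\bibitem{KW}
Kleitman, D.J., Winston, K.J.: On the number of graphs without 4-cycles.
Discrete Math. \textbf{41}, 167--172 (1982)

\bibitem{KMU}
Knauer, K., Micek, P., Ueckerdt, T.: The queue-number of posets of bounded width
or height. In: GD 2018, pp. 200--212. Springer (2018)

\bibitem{LS}
Linial, N., Saks, M.: Low diameter graph decompositions.
Combinatorica \textbf{13}(4), 441--454 (1993)

\bibitem{Pup}
Pupyrev, S.: Queue layouts of two-dimensional posets.
In: GD 2022, pp. 353--360. Springer (2023)

\bibitem{Zha}
Zhang, C.: A quadratic lower bound on the queue number of two-dimensional
posets. arXiv:2612.19211 (2026)

\end{thebibliography}
\end{document}
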